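\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsf{Opt}}
\newcommand{\rev}{\textsf{Rev}}
\newcommand{\Val}{\textsf{Val}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf 1}

\title{Near-optimal monopoly pricing with buyer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist shows priced items, at most $k$ per page, to a unit-demand buyer with i.i.d.\ values. The buyer keeps browsing as long as each page raises her utility by at least her search cost. Gravin and Tang proved that bait mechanisms, which combine cheap items that hold the buyer's attention with expensive items that earn revenue, approximate the optimal revenue within a large constant factor. We improve the factor to $1+\eps$, for every $\eps>0$, by allowing $O_\eps(\log k)$ bait prices on a page in place of two. Our mechanism is computed in deterministic polynomial time for every finitely supported distribution, page size and search cost. Exact optimization is NP-hard.
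\end{abstract}

\section{Introduction}

A seller with a large catalog must decide both what to charge and how to keep a customer reading. The two decisions interact. A bargain may persuade the customer to open the next page, but it occupies a slot that could display a profitable item, and she may end up buying it. Gravin and Tang~\cite{GT18} introduced a model of this tradeoff and gave a constant-factor approximation to the optimal revenue. The factors $12$, $50$ and $72$ in their proof multiply to $43200$. They suggested that tuning the analysis might bring the constant below $100$ or $50$, and asked for a different approach with a better guarantee. We show that the optimum can be approximated to any fixed accuracy.

\paragraph{Model for Impatient Buyer.}
There are $m$ items, and the buyer's values for them are independent draws from a known distribution $F$. The seller arranges priced items on pages of size at most $k$. After each page, the buyer compares its best offer with that of the preceding page. If her utility has grown by at least $\Delta$, she reads on. Otherwise she stops and takes the best offer she has seen.

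\subsection{Example}
Let $k=2$, $\Delta=1$ and $m=2T$ for a large $T$. A value equals $T^4$ with probability $T^{-2}$ and equals $T$ otherwise. On page $t\le T$, offer a bait at price $T-t$ and an expensive item at price $T^4-T$. While all values are low, the buyer's utility rises by exactly $1$ per page. With probability $(1-o(1))/T$, exactly one value is high and it belongs to an expensive item, which she then buys. The revenue is at least $(1-o(1))T^3$, whereas one page earns at most $T+2T^2$.

Now raise the price of the second bait by any positive amount. The buyer stops on page $2$ unless that page has a high value, and the revenue falls to $O(T^2)$. Thus revenue is not stable under rounding of prices. Moreover, all $T$ pages contribute about equally, so the error that we can afford on a page vanishes as $T$ grows.

\subsection{Related Work}
The closest work is~\cite{GT18}, and we know of no later improvement of its guarantee. We take from it the distinction between bait and expensive items, the idea of discarding pages to confine utilities to disjoint intervals, and the use of dynamic programming over those intervals.

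If $k=m$ and $\Delta$ exceeds every value, the model becomes static unit-demand pricing, studied by Chawla, Hartline and Kleinberg~\cite{CHK07}. Cai and Daskalakis~\cite{CD11} gave an additive approximation scheme for the static problem. Bowers, Garbea, Pountourakis and Taggart~\cite{BGPT25} gave a multiplicative one, which guesses quantiles of the buyer's utility, as we also do. Both schemes allow non-identical distributions, but have no stopping rule. Chen, Diakonikolas, Paparas, Sun and Yannakakis~\cite[Theorem 4]{CDPSY14} proved that exact static pricing is NP-hard even for identical distributions, so the same holds for our problem. We also borrow their partition of price space into cells defined by difference constraints.

Two further tools are classical: cutting a sequence at a random offset~\cite{HM85,Baker94}, and rounding in groups determined by rank, as in bin packing~\cite{FL81,KK82}.

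\subsection{Our Results and Techniques}
Our result is a polynomial-time approximation scheme (Theorem~\ref{thm:main}). Its output has the following form.

\begin{definition*}[Bait Mechanisms $\mathcal B_b$]
A mechanism is in $\mathcal B_b$ if each page consists of \emph{bait items} with at most $b$ distinct prices and \emph{expensive items} with one common price.
\end{definition*}

We use $b=O_\eps(\log(k+1))$. This class is wider than that of~\cite{GT18}, where $b=2$ and the expensive prices on different pages are within a constant factor of each other. We also count the revenue from baits.

No absolute bound $c$ on the number of prices per page can work for all $\eps$, unless $\mathrm P=\mathrm{NP}$. Indeed, in the static case the best pricing with $c$ prices can be found in polynomial time: guess the multiplicities, merge the items of each price into one item valued at their maximum, and enumerate the cells of~\cite[Section 3]{CDPSY14} for this $c$-item instance. So on some instance $c$ prices must fall short of the optimum.

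\paragraph{Techniques.}
We condition on the buyer's utility at one page in every $1/\eps+1$. The mechanism splits into short independent blocks, and little revenue is lost. Each block is then simplified with an error proportional to its own revenue, stopping probability and utility range. These errors sum to $O(\eps)$ however many blocks there are.

The difficult blocks are those that the buyer almost always reads to the end. There we must control rare events in both tails of a page's utility. We only ever lower bait prices, which can only shrink the lower tail, and we choose the new prices so that the upper tail hardly grows relative to the next page. Lowering prices may still change which item is bought when the buyer stops. We prevent this from costing much by first duplicating a small random sample of the cheapest baits. In the end, all prices in a block are determined by a constant number of numerical parameters and one of polynomially many discrete choices, so the block can be found by enumeration.

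\section{Preliminaries}
We use the model of~\cite[Section 2]{GT18}. The distribution $F$ has finite support $\mathcal V\subset[0,\infty)$, and $G(x)=\Prb_{v\sim F}[v\ge x]$. The values, their probabilities and $\Delta>0$ are rational, and $k\le m$. A page lists at most $k$ items with nonnegative prices. A mechanism $\mech$ is a finite sequence of pages, using each item at most once, followed by empty pages.

Item $i$ has utility $v_i-p_i$. The \emph{best} item of a set has the largest utility, with ties going to the highest price. Let $u(t)$ be the best utility on page $t$, with $u(t)=-\infty$ for an empty page and $u(0)=0$. The buyer moves on from page $t$ if $u(t)\ge u(t-1)+\Delta$. Otherwise she buys the best item seen, provided its utility is nonnegative. This item lies on page $t-1$ or $t$. Let $\opt$ be the supremum of the expected revenue $\rev(\mech)$.

Throughout, $\eps=1/B$ for an integer $B$ larger than a suitable absolute constant. The notation $O(\cdot)$ hides absolute constants, and $O_\eps(\cdot)$ hides constants depending on $\eps$. The optimum lies between $\max_p pG(p)$ and $m$ times this number. We may assume it is positive. By trying $O(\log(m+1))$ scalings and keeping the best output, we may assume $1/2\le\opt\le1$.

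\begin{fact}\label{fact:page}
The expected price of the best item on a page, counted when its utility is nonnegative, is at most $1$. In particular, $p(1-(1-G(p))^k)\le1$ for all $p\ge0$, and $kpG(p)\le2$ for $p\ge2$.
\end{fact}
\begin{proof}
A single page is a mechanism. For the last bound, $kG(p)\le-\ln(1-1/p)\le2/p$.
\end{proof}

\paragraph{Price Grid.}
Choose a rational $\gamma>0$ of polynomial length such that $\Delta$, $\eps/(4m)$ and all values are multiples of $(m+1)\gamma$. The \emph{grid} is $\gamma\mathbb Z$. Given a mechanism, write its prices in units of $(m+1)\gamma$. Replace their distinct nonzero fractional parts by $\frac1{m+1},\frac2{m+1},\dots$, in increasing order. This preserves every comparison that the buyer makes, and changes each price by at most $\eps$. Hence some mechanism with grid prices earns at least $\opt-2\eps$. Prices and thresholds below lie on the grid.

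\paragraph{Blocks.}
A \emph{block} $A$ is a sequence of $L$ pages, where $1\le L\le B$. We evaluate it in a \emph{window} $(\theta,\theta')$, with $0\le\theta\le\theta'$, by setting $u(0)=\theta$ and $u(L+1)=\theta'$. The block \emph{fails at} $t\in\{1,\dots,L+1\}$ if $u(t)<u(t-1)+\Delta$. It \emph{passes} if it fails nowhere.

\begin{definition}[Value]
For a continuation value $V\in[0,1]$, the payoff of a block is $V$ if it passes. If its first failure is at $t\in\{2,\dots,L\}$, the payoff is the price of the best item on pages $t-1$ and $t$. Otherwise it is $0$. An \emph{opening} block has $\theta=0$, and on failing at $1$ it also collects the price of the best item on page $1$, if that item has nonnegative utility. The expected payoff is $\Val(A;\theta,\theta',V)$, or $\Val(A)$ for short.
\end{definition}

An item is \emph{liked} if its utility is at least $\theta$. Deleting an item that is not liked does not affect the outcome. Widening the window (keeping $\theta=0$ for an opening block) cannot decrease $\Val$, and $\Val\le B+1$ by Fact~\ref{fact:page}.

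Let $s$ be the probability of passing, and let $r$ be the expected payment for items that are \emph{not on page $L$}. The \emph{weight} of the block is
\[
\omega=\min\{1,\ 1/m+r+(1-s)+(\theta'-\theta)\},
\]
except that an opening block has weight $1$.

A \emph{chain} consists of blocks $A_1,\dots,A_J$ with at most $m$ items in total and windows $(\theta_{j-1},\theta_j)$. Only $A_1$ may be opening. The value of the chain is defined backwards: the continuation value of a block is the value of the rest of the chain, and the empty chain has value $0$.

\begin{claim}\label{cl:chain}
Showing the pages of a chain in order earns at least its value. In particular, the value is at most $1$.
\end{claim}
\begin{proof}
If the first $j-1$ blocks pass, the buyer reaches $A_j$ with utility at most $\theta_{j-1}$. If $A_j$ does not fail at $1$, she moves on from its first page, and then she stops and pays inside $A_j$ as its payoff prescribes. A payment on the first page of an opening block is also actually collected.
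\end{proof}

\section{Bait Mechanisms}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic algorithm that, given $F$, $\Delta$, $k$ and $m$, finds a mechanism $\mech\in\mathcal B_b$ with $b=O_\eps(\log(k+1))$ and
\[
\rev(\mech)\ge(1-\eps)\opt .
\]
Its running time is polynomial in $m$ and the length of the input.
\end{theorem}

It suffices to achieve revenue $\opt-O(\eps)$ and rescale $\eps$. We first replace a nearly optimal mechanism by a chain.

\begin{lemma}\label{lem:cut}
There is a chain $A_1,\dots,A_J$, with $A_1$ opening, at least one item in each block, and thresholds at most $\max\mathcal V$, such that for $S_j=\prod_{i<j}s_i$,
\[
\sum_jS_jr_j\ge\opt-O(\eps),\qquad \sum_jS_j\omega_j\le8 .
\]
\end{lemma}
\begin{proof}
Take a grid mechanism with revenue at least $\opt-2\eps$. Choose $a$ uniformly from $\{2,\dots,B+1\}$, and call the pages numbered $a,\ a+(B+1),\ a+2(B+1),\dots$ \emph{cut pages}. They separate the other pages into blocks. Let $\theta_0=0$, and let $\theta_j$ be the realized utility of the $j$-th cut page.

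Condition on $a$ and all the $\theta_j$. The blocks are independent, and the buyer reaches block $j$ exactly when all earlier blocks pass. A sale from page $t$ is counted in $\sum_jS_jr_j$ whenever none of $t-1,t,t+1$ is a cut page. This happens with probability at least $1-3\eps$ over $a$. So some choice of $a$ and of the thresholds satisfies the first inequality.

Fix this choice and discard the cut pages. End the chain at the first block with $s_j=0$, and reset its upper threshold to equal its lower threshold. Drop this block if it has no items. These changes preserve $\sum_jS_jr_j$, and now $J\le m$.

We have $\sum_jS_j(1-s_j)\le1$, and $\sum_jS_jr_j\le1$ by Claim~\ref{cl:chain}. A block with $s_j<1/2$ has $\omega_j\le2(1-s_j)$. If $s_j\ge1/2$, then with probability at least $1/2$ the first page of $A_j$ contains a value of at least $\theta_{j-1}$. Fact~\ref{fact:page} then gives $\theta_{j-1}\le2$. The windows have disjoint interiors, so these blocks satisfy $\sum_j\min\{1,\theta_j-\theta_{j-1}\}\le3$. Adding the bounds, together with $J/m\le1$ and $\omega_1=1$, gives the second inequality.
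\end{proof}

Next we describe how to round the prices of a \emph{group}, that is, a set of items on one page. Fix
\[
\Lambda=\eps^{-4},\qquad K=2\eps^{-19},\qquad \kappa=10\tau\le\eps^{40}e^{-4\Lambda},
\]
where $1/\tau$ is an even integer depending only on $\eps$.

Let the group have prices $p_1\le\dots\le p_n$ and best utility $X$, and put $H(y)=\Prb[X\ge y]$. Let $Y$ be a finitely supported random grid point, independent of the group's values. For $1\le j<1/\tau$, let $y_j$ be the least grid point with $H(y_j)<j\tau$. Write $y^*=y_{1/(2\tau)}$. Define the nonincreasing functions
\[
f_j(p)=G(p+y_j),\qquad f_0(p)=\E\big[G(p+Y)\,\one[Y\ge y^*]\big].
\]
The \emph{levels} are the numbers $1,(1+\tau^2)^{-1},(1+\tau^2)^{-2},\dots$, up to and including the first that is at most $\tau^2/m^2$. The \emph{ladder} contains, for each $j\ge0$ and each level $\alpha$, the least grid price $p\ge p_1$ with $f_j(p)\le\alpha$. In particular it contains $p_1$. The \emph{ranks} are the integers $\lceil(1+\tau^2)^h\rceil$ for $h=0,1,\dots$, and $\langle i\rangle$ is the largest rank not exceeding $i$. The \emph{rounded price} $p_i'$ is the largest ladder point not exceeding $p_{\langle i\rangle}$.

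Thus $p_1\le p_i'\le p_i$, and there are $O_\eps(\log(k+1))$ distinct rounded prices. Let $X'\ge X$ be the best utility after rounding, with the same values.

\begin{lemma}\label{lem:round}
For every grid point $y$ we have $\Prb[X<y\le X']\le\kappa$. Moreover,
\[
\Prb[X<Y\le X']\le\kappa\big(\Prb[X\ge Y]+1/m\big).
\]
\end{lemma}
\begin{proof}
Let $f$ be one of the functions $f_j$, $j\ge0$. For each integer $z\ge0$, at most $(1+\tau^2)z$ indices $i$ have $\langle i\rangle\le z$. Since $f$ is nonincreasing and nonnegative, $\sum_if(p_{\langle i\rangle})\le(1+\tau^2)\sum_if(p_i)$. Considering the smallest level that is at least $f(p_{\langle i\rangle})$ shows that $f(p_i')\le(1+\tau^2)f(p_{\langle i\rangle})+\tau^2/m^2$. Hence
\begin{equation}\label{eq:ladder}
\sum_i\big(f(p_i')-f(p_i)\big)\le3\tau^2\sum_if(p_i)+\tau^2/m .
\end{equation}
Put $H'(y)=\Prb[X'\ge y]$. For every $y$,
\begin{gather*}
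\Prb[X<y\le X']=H'(y)-H(y)\le\sum_i\big(G(p_i'+y)-G(p_i+y)\big),\\
\sum_iG(p_i+y)\le-\ln(1-H(y)).
\end{gather*}
At $y=y_j$ the last sum is at most $1/\tau$, so \eqref{eq:ladder} gives $H'(y_j)\le H(y_j)+4\tau$. For a general $y$, if $H(y)\ge1-\tau$ then $H'(y)-H(y)\le\tau$. Otherwise $(j-1)\tau\le H(y)<j\tau$ for some $j<1/\tau$. Then $y\ge y_j$, and $H'(y)\le H'(y_j)\le H(y)+5\tau$. This proves the first assertion, with $5\tau$ in place of $\kappa$.

For the second, condition on $Y$. If $Y<y^*$, then $H(Y)\ge1/2$, so the conditional probability is at most $5\tau\le10\tau H(Y)$. If $Y\ge y^*$, then $H(Y)<1/2$ and $\sum_iG(p_i+Y)\le2H(Y)$. By \eqref{eq:ladder} for $f_0$, these values of $Y$ contribute at most $6\tau^2\E[H(Y)\one[Y\ge y^*]]+\tau^2/m$. Add the two parts.
\end{proof}

\begin{definition}[Bait Block]\label{def:bait}
A \emph{bait block} for the window $(\theta,\theta')$ is a block obtained as follows. Start with a block whose pages are each divided into at most $K$ groups. For $t=L,\dots,1$, round every group on page $t$ using
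\[
Y=\max\{u(t+1),\theta\}+a .
\]
Here $u(t+1)$ refers to the already rounded page (or equals $\theta'$ if $t=L$), and $a$ is an independent uniform element of $\{\gamma-\Delta,\gamma\}$. The resulting items are the baits. Finally, add to each page any number of expensive items at one common price, subject to the page size.
\end{definition}

A sequence of bait blocks is a mechanism in $\mathcal B_b$ with $b=O_\eps(\log(k+1))$. The main step of the proof is the following lemma, which we prove in Section~\ref{sec:replace}.

\begin{lemma}\label{lem:replace}
For every block $A$, window $(\theta,\theta')$ and grid point $V\in[0,1]$, there is a bait block $A'$ for this window, with no more items than $A$, such that
\[
\Val(A';\theta,\theta',V)\ge r+sV-O(\eps\omega).
\]
Here $r,s,\omega$ refer to $A$. If $A$ is opening, so is $A'$.
\end{lemma}

\paragraph{Computations.}
There are exponentially many grid prices, but polynomially many candidate blocks suffice.

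\begin{lemma}\label{lem:list}
Given grid points $0\le\theta^-\le\theta^+\le\max\mathcal V$, one can compute in polynomial time a list $\mathcal L(\theta^-,\theta^+)$ of blocks, all of whose pages have the form required by Theorem~\ref{thm:main}, with the following property. For every $V\in[0,1]$ and every bait block $A'$ for a window with $\theta^-\le\theta\le\theta'\le\theta^+$, the list contains a block $A''$ with the same number of items and
\[
\Val(A'';\theta^-,\theta^+,V)\ge\Val(A';\theta,\theta',V).
\]
This holds for both opening and non-opening evaluation.
\end{lemma}
\begin{proof}
The \emph{free anchors} of $A'$ are $-\theta$, $-\theta'$, the expensive prices, and the numbers $p_1$ and $-y_j$ of each group. There are $O_\eps(1)$ of them. We also use the \emph{fixed anchors} $0,-\theta^-,-\theta^+$.

The \emph{pattern} of $A'$ specifies the numbers of pages, groups and expensive items, the group sizes, and for each group the nondecreasing map from ranks to ladder positions. A group has $O_\eps(\log(m+1))$ ranks and ladder points, and there are at most $2^{a+b}$ nondecreasing maps from $a$ points to $b$ points. So there are $(m+1)^{O_\eps(1)}$ patterns. A ladder depends only on its group's anchors and the law of $Y$. Hence the anchors and the pattern determine $A'$, page by page from the last.

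Let $\mathcal D_i$ be the set of sums of at most $i$ terms from $\{\pm v:v\in\mathcal V\}\cup\{\pm\Delta,\pm\gamma\}$. At a ladder point $p\ne p_1$, some $f_j$ strictly decreases between $p-\gamma$ and $p$. Therefore $p=v+\gamma-y$, where $v\in\mathcal V$ and $y$ is either some $y_j$ or a possible value of $Y$. By backward induction on the page, every such candidate point, and every price, is an anchor plus an \emph{offset} in $\mathcal D_{5B}$. To build the ladders one only needs to sort the candidate points and evaluate the $f_j$ on them. Each comparison involved compares a difference of two anchors with an element of $\mathcal D_{20B}$. The same is true of the comparisons that determine the buyer's behavior in the window $(\theta^-,\theta^+)$, and of the conditions that prices are nonnegative.

For each pair of anchors $x_a,x_b$ and each $d\in\mathcal D_{20B}$, impose whichever of
\[
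x_a-x_b\le d-\gamma,\qquad x_a-x_b=d,\qquad x_a-x_b\ge d+\gamma
\]
holds for $A'$. These constraints define a polyhedron in the free anchors. It contains no line, because each free anchor is compared with $0$. Move the anchors within this polyhedron, keeping the offsets fixed. The buyer's behavior on each valuation profile stays the same. So the value in the window $(\theta^-,\theta^+)$ is an affine function of the anchors, bounded by $B+1$, and it is maximized at a vertex. Let $A''$ be the block at that vertex. It satisfies the required inequality, since widening the window does not decrease the value of $A'$.

At a vertex, tight constraints connect each free anchor to a fixed one. Hence all anchors lie in $\{0,-\theta^-,-\theta^+\}+\mathcal D_{O_\eps(1)}$, a set of grid points of polynomial size. All comparisons have been preserved, so the original pattern applied to the new anchors produces exactly $A''$. We therefore enumerate all patterns and all anchor vectors from this set, and keep the feasible blocks.
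\end{proof}

The value of a block and the revenue of a mechanism can be computed exactly in polynomial time. It is enough to track, page by page, the utility and price of the best item.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eps/m$. For $0\le n\le m$ and multiples $V$ of $\eta$ in $[0,1]$, we fill a table. An entry, when defined, stores a threshold $\Theta[n,V]$ and a chain of non-opening blocks that starts at this threshold, uses at most $n$ items, and has value at least $V$. For $V=0$, store $\max\mathcal V$ and the empty chain.

For $V>0$, consider each defined entry $(n',V')$ with $n'<n$, and put $\theta^+=\Theta[n',V']$. Call a grid point $\theta^-\in[0,\theta^+]$ \emph{successful} if some block in $\mathcal L(\theta^-,\theta^+)$ with at most $n-n'$ items has $\Val(\,\cdot\,;\theta^-,\theta^+,V')\ge V$. If $0$ is successful, run a binary search that maintains a successful lower end and an upper end that is unsuccessful or out of range. Success need not be monotone. However, if all grid points in $[0,\theta]$ are successful, the search returns a successful point that is at least $\theta$. Store the largest threshold found over all $(n',V')$, with its chain.

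Finally, for each defined entry $(n',V')$, try every block of $\mathcal L(0,\Theta[n',V'])$ with at most $m-n'$ items as an opening block. Output the best chain. All of this takes polynomial time.

For the analysis, take the chain of Lemma~\ref{lem:cut}, and let $n_j$ be the number of items after block $j$. Let $c$ be the constant hidden in Lemma~\ref{lem:replace}. Put $V_J=0$, and for $j=J,\dots,2$ obtain $V_{j-1}$ by rounding
\[
\max\{0,\ r_j+s_jV_j-c\eps\omega_j\}
\]
down to a multiple of $\eta$. These numbers are at most $1$ by Claim~\ref{cl:chain}.

We claim that $\Theta[n_j,V_j]\ge\theta_j$ for $j\ge1$. This is clear when $V_j=0$. Suppose it holds for $j$, and $V_{j-1}>0$. By Lemmas~\ref{lem:replace} and~\ref{lem:list}, every $\theta^-\le\theta_{j-1}$ is successful for the transition from $(n_j,V_j)$ to $(n_{j-1},V_{j-1})$. So the claim holds for $j-1$.

The same lemmas show that the output has value at least $r_1+s_1V_1-c\eps\omega_1$. Unrolling the recursion, this is at least
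\[
\sum_jS_jr_j-c\eps\sum_jS_j\omega_j-J\eta\ \ge\ \opt-O(\eps).
\]
Claim~\ref{cl:chain} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:replace}}\label{sec:replace}
Fix $A$, its window and $V$. We will assign each item a \emph{reward} that is at most its price and stays fixed during rounding. The \emph{payoff in rewards} replaces each payment by the highest reward among the relevant items of maximum utility. It never exceeds the true payoff.

\subsection{Blocks of Large Weight}
If $\omega\ge\eps^7$, the following additive bound suffices. This case includes opening blocks.

\begin{claim}\label{cl:additive}
For every block $A$ there is a bait block $A'$ with no more items and $\Val(A')\ge\Val(A)-\eps^8$.
\end{claim}
\begin{proof}
Let $P=\eps^{-10}$, and call an item expensive if its price exceeds $P$. We first give the expensive items of each page a common price, treating one page at a time.

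Call an item \emph{active} if its utility is nonnegative. Let $a_i=G(p_i)$ for the expensive items of the page. By Fact~\ref{fact:page}, $\sigma:=\sum_ia_i\le2/P$ and $\sum_ip_ia_i\le2$. Let $w_0\le B+1$ be the value of the block without these items. Let $w(p)\le p+B+1$ be its value when they are replaced by one item of price $p$, conditioned on that item being active. The probability that no item is active is within $\sigma^2$ of $1-\sigma$. The probability that only $i$ is active is within $a_i\sigma$ of $a_i$. Outcomes with two or more active items contribute at most $\sigma\sum_ip_ia_i+(B+1)\sigma^2$. Therefore the value equals
\[
w_0+\sum_iG(p_i)\big(w(p_i)-w_0\big)\pm O(1/P),
\]
where terms with $G(p_i)=0$ are zero. This holds for any assignment of prices above $P$ to these items. Give all of them the price of an item with the largest summand. Over all pages, we lose $O(B/P)=O(\eps^9)$.

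Divide the other items of each page into at most $P/\eps^9+1\le K$ groups, with prices in a group differing by at most $\eps^9$. The reward of a bait is the least price in its group, and the reward of an expensive item is its price. Passing to rewards loses at most $\eps^9$. Now round the groups one at a time, as in Definition~\ref{def:bait}.

Consider a group on page $t$, and condition on all values outside it. The payoff in rewards depends on $X$ only through its comparisons with five numbers: the best other utility on page $t$, $u(t-1)$, $u(t-1)+\Delta$, $u(t+1)$ and $u(t+1)-\Delta$. By Lemma~\ref{lem:round}, rounding changes one of these comparisons with probability at most $10\kappa$. The payoff is at most $P+1$ plus the total price of the active expensive items. This bound does not depend on the group's values, and has expectation at most $P+1+2B$. The total loss from rounding is thus $O(BK\kappa P)=O(\eps^9)$.
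\end{proof}

\subsection{Blocks of Small Weight}
Now suppose $\omega<\eps^7$. Write $\rho=1-s$ and $W=\theta'-\theta$. Each of $r,\rho,W,1/m$ is at most $\omega$. Since $A$ can pass, $W\ge2\Delta>0$. When $A$ passes, all utilities in it are at most $\theta'-\Delta$.

Call an item \emph{expensive} if its price exceeds $V+\eps$ and it is not on page $L$. All other items are baits. Let $n$ be the number of expensive items.

\paragraph{An easy case.}
Suppose $nG(\theta+V+\eps/2)\ge\eps^3$. Take a page $t<L$ with at least $n/B$ expensive items, and let $Z$ be their largest value. Then $\Prb[Z\ge\theta+V+\eps/2]\ge\eps^4/2$. Consider the prices $q=V+\eps/4+iW$ for $0\le i<\lfloor\eps/(4W)\rfloor$. The intervals $[q+\theta,q+\theta')$ are disjoint, so one of them contains $Z$ with probability at most $8W/\eps$. Reprice the expensive items of page $t$ at this $q$, and call the new block $A^*$.

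Consider a valuation profile on which $A$ passes. If $Z<q+\theta$, the repriced items are liked in neither block, so $A^*$ passes too. If $Z\ge q+\theta'$, the buyer moves on from page $t$, stops on page $t+1$, and pays $q\ge V+\eps/4$. Since $q+\theta'\le\theta+V+\eps/2$,
\[
\Val(A^*)\ge V+\eps^5/8-2(\rho+8W/\eps)\ge V+\omega+\eps^8 .
\]
As $r+sV\le V+\omega$, applying Claim~\ref{cl:additive} to $A^*$ proves the lemma. From now on, assume
\begin{equation}\label{eq:rare}
nG(\theta+V+\eps/2)<\eps^3 .
\end{equation}
We will remove the expensive items, simplify the baits, and then put expensive items back.

\paragraph{Removing the expensive items.}
Let $A_0$ consist of the baits of $A$, with rewards $\min\{p_i,V\}$. By \eqref{eq:rare}, with probability at least $1-\eps^3$ no expensive item is liked. This event is independent of the baits, and on it $A$ and $A_0$ behave alike. Hence $A_0$ fails with probability at most $2\rho$.

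When analyzing a block $C$ of baits, we add to every page a dummy item with utility $\theta$ and reward $0$. This changes neither the first failure nor the payoff. Let $E_t$ be the event of failure at $t$. For $2\le t\le L$, let $R_t$ be the highest reward among the items of maximum utility on pages $t-1$ and $t$. Put $R_1=R_{L+1}=0$, and define the \emph{loss}
\[
\ell(C)=\sum_{t=1}^{L+1}\E\big[(V-R_t)\one_{E_t}\big].
\]
All terms are nonnegative, so $\Val(C)\ge V-\ell(C)$.

For $A_0$ this bound is nearly exact in rewards. Each $E_t$ has probability at most $2\rho$, and nonconsecutive failure events are independent. Given $u(t)$, the events $E_t$ and $E_{t+1}$ are independent, with probabilities that are respectively nonincreasing and nondecreasing in $u(t)$. By Chebyshev's association inequality they are nonpositively correlated. So the expected payoff $V_0$ of $A_0$ in rewards satisfies
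\[
V-2\rho\le V_0\le V-\ell(A_0)+O(B^2\rho^2).
\]

Let $p^*$ maximize $(p-V)G(p+\theta)$ among the expensive prices of $A$, and let $\phi$ be the maximum (put $\phi=0$ if $n=0$). In the quantity $r+sV$, a payment for a bait exceeds its reward by at most $\eps$, since payments for the last page are not counted. Distinguishing whether some expensive item is liked, we get
\[
r+sV\le V_0+\eps^3(V-V_0)+n\phi+\eps\rho .
\]
Also $r+sV\le V+r\le V_0+2\omega$. Together these give
\begin{equation}\label{eq:upper}
r+sV\le V-\ell(A_0)+\min\{n\phi,2\omega\}+O(\eps\omega).
\end{equation}

\paragraph{Duplicating the low baits.}
Let $k'$ be the largest page size in $A$. Put $h=\lceil k'/4\rceil$, and let $\pi$ be the $h$-th smallest price in $A$. Call a bait \emph{low} if its price is below $\pi-W$, and \emph{high} if its price is above $\pi+W$. Let $\nu\le h-1<k'/4$ be the number of low baits.

Any item with utility at least $\theta'$ makes $A$ fail. Thus $\sum_{i\in A}G(p_i+\theta')\le-\ln(1-\rho)\le2\rho$. Restricting the sum to the $h$ cheapest items, or to the low baits, gives
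\begin{equation}\label{eq:pivot}
hG(\pi+\theta')\le2\rho,\qquad \nu G(\pi+\theta)\le2\rho .
\end{equation}
Call a number $y$ \emph{deep} for page $t$ if $\sum_iG(p_i+y)\ge\Lambda$, where $i$ ranges over the low baits on page $t$ of $A_0$.

\begin{claim}\label{cl:copy}
By copying some low baits of $A_0$ once each and deleting some baits of price at least $\pi$, we can obtain a block $C$, with at most $k'$ items per page, such that:
\begin{enumerate}
\item[(a)] at least $(1-2\eps^2)n$ expensive items can be returned to their pages without exceeding the page size $k$ or the number of items of $A$;
\item[(b)] $\ell(C)\le\ell(A_0)+O(\eps\omega)$, and each $E_t$ has probability $O(\omega)$ in $C$;
\item[(c)] in $C$, $\sum_{t\le L}\Prb[E_t\text{ and }u(t-1)+\Delta\text{ is deep for page }t]=O(\eps\omega)$.
\end{enumerate}
\end{claim}
\begin{proof}
Start from $A$. Copy each low bait independently with probability $\eps^2$. A copy has the same page and price as its original, and an independent value. Let $d\le\nu$ be the number of copies. Each page of $A$ with more than $k'-h$ items has more than $k'/2$ items priced at least $\pi$. From each such page, delete $d$ of these items uniformly at random. No page now has more than $k'$ items, and the total has not increased. Each expensive item is deleted with probability at most $2\eps^2\nu/k'\le\eps^2/2$. Let $C$ consist of the remaining baits and the copies.

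Order items by utility, then by reward, then by a fixed order in which each copy is just below its original. Let $A_0^+$ be $A_0$ together with the copies. Let $\Xi_t$ be the event that either
\begin{itemize}
\item a deleted bait on page $t-1$ or $t$ is liked, or
\item $A_0^+$ fails at $t$, and the top item of page $t-1$ or of page $t$ in $A_0^+$ is a copy.
\end{itemize}
Outside $\Xi_t$, if $C$ fails at $t$, then $A_0$ fails at $t$ with the same $R_t$ and the same $u(t-1)$.

We bound $\Prb[\Xi_t]$ over both the sampling and the values. In expectation at most $B\eps^2\nu=\eps\nu$ items are deleted, and each is liked with probability at most $G(\pi+\theta)$. By \eqref{eq:pivot}, the first alternative contributes at most $4\eps\rho$ in total over all $t$.

Suppose that $A_0^+$ fails at $t$ and the copy of $i$ is on top of page $t-1$. Replace $i$ by its copy in $A_0$. The resulting block is distributed as $A_0$, fails at $t$, and has that item on top of page $t-1$. Summing over $i$, this situation has probability at most $\eps^2\Prb[A_0\text{ fails at }t]\le2\eps^2\rho$. The same argument applies when the top item of page $t-1$ is not a copy and the top item of page $t$ is. Hence $\sum_t\Prb[\Xi_t]=O(\eps\rho)$.

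Outside $\Xi_t$, the event in (c) requires that $A_0$ fails at $t$ with $y=u(t-1)+\Delta$ deep, and that no copy on page $t$ has utility at least $y$. Given the values in $A_0$, the last requirement has probability
\[
\prod_i\big(1-\eps^2G(p_i+y)\big)\le e^{-\eps^2\Lambda}\le\eps^2 .
\]
So the sum in (c) is $O(\eps\rho)$ on average over the sampling.

By Markov's inequality, some outcome of the sampling makes three nonnegative quantities simultaneously at most four times their means: the number of deleted expensive items, $\sum_t\Prb[\Xi_t]$, and the sum in (c). This outcome satisfies (a)--(c).
\end{proof}

\paragraph{Rounding the baits.}
On each page of $C$, put each of the $4\Lambda$ cheapest items in a group of its own (all items, if there are fewer). Rounding does not change these singletons. Divide the other items into groups so that each group is entirely low or entirely non-low, and its rewards differ by at most $\eps^2$. At most $5\Lambda\le K$ groups are needed per page. Reduce each reward to the least reward in its group. This increases $\ell$ by $O(B\eps^2\omega)=O(\eps\omega)$. Round as in Definition~\ref{def:bait}, and call the result $C'$. Prices remain at least as large as rewards.

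\begin{claim}\label{cl:rounded}
$\ell(C')\le\ell(A_0)+O(\eps\omega)$, and $C'$ fails with probability $O(B\omega)$.
\end{claim}
\begin{proof}
Rounding page $t$ affects only the terms $t$ and $t+1$ of $\ell$. We show that each increases by $O(\eps^2\omega)$, apart from the probability of the $t$-th event in Claim~\ref{cl:copy}(c). Write $X_g$ and $X_g'$ for the best utility in group $g$ before and after this step.

We use one observation for both terms. Suppose that $R_t$ or $R_{t+1}$ strictly decreases. Let $o$ be an item that determined the old reward, and let $u_o$ be its old utility. No utility decreases, so $o$ must have been strictly overtaken by an item of smaller reward. Hence the group $g$ on page $t$ that determines the new reward satisfies
\begin{equation}\label{eq:overtake}
o\notin g,\qquad X_g<u_o+\gamma\le X_g' .
\end{equation}
Here $u_o$ is the largest old utility outside $g$ on the two pages concerned.

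\emph{The term $t+1$.} Page $t+1$ has already been rounded, which could only shrink $E_{t+1}$. So before the present step $e:=\Prb[E_{t+1}]=O(\omega)$. Since $E_{t+1}=\{u(t)\ge u(t+1)+\gamma-\Delta\}$, each group has $\Prb[X_g\ge Y]\le e$. By Lemma~\ref{lem:round}, for each $a\in\{\gamma-\Delta,\gamma\}$,
\[
\Prb[X_g<u(t+1)+a\le X_g']\le2\kappa(e+1/m).
\]
The choice $a=\gamma-\Delta$ covers all new failures. The choice $a=\gamma$ covers \eqref{eq:overtake} when $o$ is on page $t+1$. If $o$ is on page $t$, then the items outside $g$ already cause $E_{t+1}$, which has probability at most $e$. Given their values, \eqref{eq:overtake} has probability at most $\kappa$. Summing over groups, both the term $t+1$ and $\Prb[E_{t+1}]$ increase by $O(\Lambda\kappa\omega)$.

\emph{The term $t$.} Page $t-1$ is still as in $C$. The event $E_t$ can only shrink, so this term increases only on outcomes where $E_t$ persists and $R_t$ decreases. Take $o$ and $g$ as in \eqref{eq:overtake}. There are three cases.
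\begin{enumerate}
\item \emph{$g$ is not low and $o$ is not high.} Before rounding, the prices in $g$ are at least $\pi-W$ and the price of $o$ is at most $\pi+W$. So the reward drops by at most $2W$. The contribution is at most $2W\Prb[E_t]=O(\omega^2)$.

\item \emph{$o$ is high.} The item $o$ is liked, because $u_o$ is at least the utility of a dummy. A high bait is liked with probability at most $G(\pi+\theta')$, and the two pages hold at most $2k'\le8h$ baits. Condition on the value of $o$, and apply Lemma~\ref{lem:round} and \eqref{eq:pivot}. The contribution is at most $16\rho\cdot5\Lambda\kappa$.

\item \emph{$g$ is low.} Let $y=u(t-1)+\Delta$. Outcomes with $y$ deep are covered by Claim~\ref{cl:copy}(c), so suppose $y$ is not deep. Then $\sum_iG(p_i+y)<2\Lambda$ over the low baits on page $t$ of $C$, including copies. The group $g$ is not a singleton, so $4\Lambda$ other low baits on this page cost no more than any item in $g$. Thus each $i\in g$ has $G(p_i+y)\le1/2$, and
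\[
\Prb[X_g<y]\ge\exp\Big(-2\sum_{i\in g}G(p_i+y)\Big)\ge e^{-4\Lambda}.
\]
Condition on all values outside $g$. For $E_t$ to hold, the other utilities on page $t$ must be below $y$. In that case \eqref{eq:overtake} has conditional probability at most $\kappa\le\kappa e^{4\Lambda}\Prb[X_g<y]$, and $\Prb[X_g<y]$ is the conditional probability of $E_t$ before rounding. Summing over groups, the contribution is at most $5\Lambda\kappa e^{4\Lambda}\Prb[E_t]$.
\end{enumerate}
By the choice of $\kappa$ and since $\omega<\eps^7$, all these contributions are $O(\eps^2\omega)$. Summing over the at most $B$ pages and using Claim~\ref{cl:copy} proves the bound on $\ell(C')$. Each $E_t$ still has probability $O(\omega)$, which proves the second assertion.
\end{proof}

\paragraph{Returning the expensive items.}
If $n=0$, take $A'=C'$ and use \eqref{eq:upper}. Otherwise consider the prices $q=p^*-iW$ for $1\le i\le\lfloor\eps^2/W\rfloor$. Each satisfies
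\[
q\ge V+\eps/2,\qquad q-V\ge(1-\eps)(p^*-V),\qquad q+\theta'\le p^*+\theta .
\]
The intervals $[q+\theta,q+\theta')$ are disjoint. By \eqref{eq:rare}, we can choose $q$ so that $a=G(q+\theta')$ and $a^+=G(q+\theta)$ satisfy
\[
n(a^+-a)\le\frac{\eps^3}{\lfloor\eps^2/W\rfloor}\le2\eps W,\qquad na^+<\eps^3 .
\]
Form $A'$ by returning to $C'$ the $n'\ge(1-2\eps^2)n$ items from Claim~\ref{cl:copy}(a), all at price $q$. This is a bait block with no more items than $A$.

If none of the returned items is liked, $A'$ behaves as $C'$. Suppose instead that exactly one is liked, that its utility is at least $\theta'$, and that $C'$ passes. This item is not on the last page, so the buyer stops on the following page and pays $q$. By Claim~\ref{cl:rounded}, $C'$ passes with probability at least $1-\eps^3$. Therefore
\begin{align*}
\Val(A')&\ge V-\ell(C')-n'a^+V+(1-2\eps^3)\,n'aq\\
&\ge V-\ell(C')-2\eps W+n'a\big((q-V)-2\eps^3q\big).
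\end{align*}
Since $q\le(q-V)+1\le3(q-V)/\eps$ and $a\ge G(p^*+\theta)$, the last term is at least $(1-O(\eps))n\phi$. This in turn is at least $\min\{n\phi,2\omega\}-O(\eps\omega)$. Claim~\ref{cl:rounded} and \eqref{eq:upper} now give
\[
\Val(A')\ge V-\ell(A_0)+\min\{n\phi,2\omega\}-O(\eps\omega)\ge r+sV-O(\eps\omega).
\]
This proves Lemma~\ref{lem:replace}.\qed

\section{Open problems}
First, the exponent of our running time is exponential in a power of $1/\eps$. We do not know whether a fully polynomial scheme exists.

Second, we do not know whether the number of prices on a page can be bounded in terms of $\eps$ alone. Nor does Theorem~\ref{thm:main} determine the worst-case ratio of the original family of~\cite{GT18}, with two bait prices per page.

Finally, the extension to non-identical distributions, raised in~\cite{GT18}, remains open. Lemma~\ref{lem:cut} needs only independence, but our simplification of a block relies on items being interchangeable. Without that symmetry, different blocks also compete for the same baits.

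\end{document}
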